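\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ba}{\bm{a}}
\newcommand{\be}{\bm{\varepsilon}}
\newcommand{\bd}{\bm{\delta}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cN}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}{Definition}

\title{Slit-slide-sew bijections by inserting parentheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bettinelli's slit-slide-sew bijections add two corners to a bipartite plane map, or transfer a corner between two faces of a bipartite or quasibipartite one. They imply Tutte's formula of slicings. We give a short, self-contained proof of all these bijections. A map is cut along a spanning tree that is characterized by the number of its half-edges in each face, and the boundary of the resulting disk is read as a word of parentheses. Each bijection then inserts or moves closing parentheses, so that no geodesic has to be tracked from one map to another. We check afterwards that matching the parentheses anew performs exactly the original surgery.
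\end{abstract}

\section{Introduction}

This note revisits the bijections of Bettinelli~\cite{Bet20} on plane maps with prescribed face degrees. A \emph{plane map} is a finite connected multigraph drawn without crossings on the oriented sphere, up to deformation. It has \emph{type} $\ba=(a_1,\dots,a_r)$, a tuple of positive integers, if its faces are numbered $f_1,\dots,f_r$ and each~$f_i$ has degree~$a_i$ and one marked corner. It is \emph{bipartite} if no~$a_i$ is odd and \emph{quasibipartite} if exactly two are. Write~$|\ba|$ for the sum of the coordinates of~$\ba$. A map of type~$\ba$ has $E(\ba)=|\ba|/2$ edges and $V(\ba)=E(\ba)-r+2$ vertices. In the bipartite and quasibipartite cases, Tutte~\cite{Tut62} proved that the number of such maps is
\begin{equation}\label{tutte}
M(\ba)=\frac{(E(\ba)-1)!}{V(\ba)!}\prod_{i=1}^r\alpha(a_i),
\qquad
\alpha(x)=\frac{x!}{\lfloor x/2\rfloor!\,\lfloor (x-1)/2\rfloor!}.
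\end{equation}

Bettinelli explained this formula by bijections that change at most two degrees at a time. We keep his conventions. A \emph{half-edge} is an oriented edge, and it belongs to the face on its left. It is \emph{directed toward} a vertex~$v$, \emph{directed away from}~$v$, or \emph{parallel} to~$v$ if the graph distance to~$v$ decreases, increases, or stays the same along it. In these expressions, a corner stands for its vertex. A corner that is already marked or distinguished counts as two corners in later choices. Let~$\bd_i$ be the $i$-th unit vector.

\begin{thm}[Bettinelli]\label{main}
Let~$\ba$ be an $r$-tuple of positive integers and let $1\le i,j\le r$. In each of the following cases, there is an explicit bijection between the two sets.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{grow} \textup{(Adding two corners, to one face or to two faces.)} If all the coordinates of~$\ba$ are even:
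\begin{itemize}[nosep]
\item maps of type~$\ba$ with an edge~$e$, a corner~$c$ of~$f_i$ and a corner~$c'$ of~$f_j$;
\item maps of type $\ba+\bd_i+\bd_j$ with a vertex~$v$ and two different half-edges, $h$ of~$f_i$ and~$h'$ of~$f_j$, both directed toward~$v$.
\end{itemize}
\item\label{trans} \textup{(Transfer from a face of degree at least two.)} If~$\ba$ has exactly one odd coordinate and $i\ne j$:
\begin{itemize}[nosep]
\item maps of type $\ba+\bd_j$ with a corner~$c$ of~$f_i$ and a half-edge~$h'$ of~$f_j$ directed toward~$c$;
\item maps of type $\ba+\bd_i$ with a corner~$c'$ of~$f_j$ and a half-edge~$h$ of~$f_i$ directed away from~$c'$.
\end{itemize}
\item\label{one} \textup{(Transfer from a face of degree one.)} If~$\ba$ has exactly one odd coordinate:
\begin{itemize}[nosep]
\item maps of type $(\ba,1)$ with a corner~$c$ of~$f_i$;
\item maps of type $\ba+\bd_i$ with a vertex~$v$ and a half-edge~$h$ of~$f_i$ directed toward~$v$.
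\end{itemize}
\end{enumerate}
\end{thm}

Taking cardinalities (the half-edges are counted in Proposition~\ref{tree} below) gives Propositions~1--4 of~\cite{Bet20}. Under the respective hypotheses, and with $i\neq j$, they read
\begin{align}
(a_i+1)(a_i+2)\,E(\ba)\,M(\ba)&=\big(\tfrac{a_i}2+1\big)\tfrac{a_i}2\,V(\ba+2\bd_i)\,M(\ba+2\bd_i),\label{id1}\\
(a_i+1)(a_j+1)\,E(\ba)\,M(\ba)&=\tfrac{a_i}2\,\tfrac{a_j}2\,V(\ba+\bd_i+\bd_j)\,M(\ba+\bd_i+\bd_j),\label{id2}\\
(a_i+1)\big\lceil\tfrac{a_j}2\big\rceil\,M(\ba+\bd_j)&=(a_j+1)\big\lceil\tfrac{a_i}2\big\rceil\,M(\ba+\bd_i),\label{id3}\\
(a_i+1)\,M(\ba,1)&=\big\lceil\tfrac{a_i}2\big\rceil\,V(\ba+\bd_i)\,M(\ba+\bd_i).\label{id4}
\end{align}

The mappings of~\cite{Bet20} slit the map along extremal geodesics and sew it back with a shift. The difficulty is to show that the seam is again made of extremal geodesics. In the direct proof, the sliding path has three possible shapes. The simpler proof of~\cite[Section~5]{Bet20} goes through transfers, and rules out four kinds of competing paths by pulling them back through the surgery.

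We cut along a whole spanning tree instead. This tree is determined by the number of its half-edges in each face. After a half-edge has been inserted into the cut, it is therefore enough to \emph{count} in order to know that the new cut is the right one. Our proof of Theorem~\ref{main} uses no extremal geodesics and has no cases according to the shape of a path. It handles bipartite and quasibipartite maps together, and it needs no preliminary study of their distances such as~\cite[Proposition~5]{Bet20}. It nevertheless produces the same bijections.

\begin{thm}\label{same}
The bijections constructed below and their inverses are the slit-slide-sew mappings of \textup{\cite[Sections~3--5]{Bet20}}.
\end{thm}

\paragraph{Related works.}
Slit-slide-sew bijections originate in~\cite{Bet14}, and later ones such as~\cite{BFL24} are also proved by recovering the sliding path. For other proofs of~\eqref{tutte}, see Cori~\cite{Cor75} and Collet and Fusy~\cite{CF14}.

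The work closest to ours is that of Schabanel~\cite{Sch25}. For different, quadratic, identities on bipartite maps, she shows that operations on Schaeffer's blossoming trees~\cite{Sch97} become slit-slide-sew operations on maps. Our disks are dual to blossoming trees. Proposition~\ref{code}\ref{c0} is the dual of Schaeffer's bijection, and the rest of that proposition fits in the general scheme of Albenque and Poulalhon~\cite{AP15}, which extends work of Bernardi~\cite{Ber07} and relies on minimal orientations. We borrow two further ideas. Lemma~\ref{rigid} is a form of the injectivity step in the proof of K\'alm\'an's theorem on arborescences and hypertrees~\cite[Theorem~10.1]{Kal13}. The auxiliary graph in the proof of Proposition~\ref{tree} is the mobile of Bouttier, Di~Francesco and Guitter~\cite{BDG04}.

None of these results is assumed here. Our contribution is the short derivation of the encoding from Lemma~\ref{rigid}, and the observation that it turns all the bijections of~\cite{Bet20} into insertions and deletions of letters.

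\paragraph{Structure.}
Section~\ref{secprel} constructs the spanning tree and Section~\ref{secnet} cuts along it. Theorem~\ref{main} is proved in Sections~\ref{secgrow} and~\ref{sectrans}. Theorem~\ref{same}, which is not needed for anything else, is proved in Section~\ref{secsame}. Section~\ref{seccount} derives~\eqref{tutte}, and Section~\ref{secopen} gives a partial answer to a question of~\cite{Bet20}.

\section{Preliminaries}\label{secprel}

A half-edge~$h$ has origin~$h^-$, end~$h^+$ and reverse~$\bar h$.

\begin{defi}
Let~$v$ be a vertex of a map. A \emph{$v$-tree} is a set~$T$ consisting of one half-edge~$T(x)$ out of each vertex $x\ne v$, such that following~$T$ from any vertex~$x$ leads to~$v$. The path so obtained is the \emph{branch} from~$x$.
\end{defi}

In other words, a $v$-tree is a spanning tree oriented to its root~$v$. Note that choosing, at each $x\neq v$, any half-edge directed toward~$v$ gives a $v$-tree.

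Place a node inside each face. For each half-edge~$h$, draw an arc~$\gamma(h)$ that leaves~$h^-$ immediately to the left of~$h$ and runs inside the face of~$h$ to its node. These arcs can be drawn so as to meet only at their ends.

\begin{lem}\label{rigid}
In any plane map, two $v$-trees with the same number of half-edges in each face are equal.
\end{lem}

\begin{proof}
Suppose that $T\ne T'$ are two such trees. Orient~$\gamma(h)$ from the vertex to the face if $h\in T\setminus T'$, and from the face to the vertex if $h\in T'\setminus T$. Every vertex and every face has as many incoming as outgoing arcs, so there is a simple directed cycle~$C$. It meets the map only at vertices, and it avoids~$v$.

At each of its vertices~$x$, the cycle~$C$ arrives along $\gamma(T'(x))$ and leaves along $\gamma(T(x))$. Hence~$T(x)$ starts on the right of~$C$, and~$T'(x)$ on its left. Follow~$T$ from a vertex of~$C$ to~$v$. After the last visit to~$C$, we are on its right, so~$v$ lies on the right of~$C$. The same argument with~$T'$ puts~$v$ on the left, contradicting the Jordan curve theorem.
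\end{proof}

Call a tuple~$\be$ of nonnegative integers \emph{admissible} for~$\ba$ if $|\be|\le 2$ and $\varepsilon_i\equiv a_i \pmod 2$ for all~$i$. We then set
\begin{equation}\label{di}
d_i=\frac{a_i+\varepsilon_i}2-1 .
\end{equation}
When $|\be|=2$, the tuple~$\be$ singles out either the two odd faces of a quasibipartite map, or one face, counted twice, of a bipartite map.

\begin{prop}\label{tree}
Let~$\m$ be a map of type~$\ba$, let~$v$ be a vertex, and let~$\be$ be admissible with $|\be|=2$. There is a unique $v$-tree~$T$ with~$d_i$ half-edges in~$f_i$ for every~$i$. Its branches are geodesics. If $\varepsilon_i>0$, then~$T$ contains all the half-edges of~$f_i$ directed toward~$v$; there are $\lfloor a_i/2\rfloor$ of them, and as many directed away from~$v$.
\end{prop}

\begin{proof}
Uniqueness is Lemma~\ref{rigid}. For existence, subdivide each edge parallel to~$v$ by a \emph{midpoint}. The distances from~$v$ to the old vertices do not change, and each edge of the new map~$\m'$ has exactly one half-edge directed toward~$v$. The arcs~$\gamma(h)$ of these half-edges form a graph~$G$, whose nodes are the faces and the vertices of~$\m'$ other than~$v$.

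\emph{The graph~$G$ is a tree.} Suppose that it has a cycle, and orient this cycle. At each vertex on it, the outgoing arc and the incoming arc give two choices of a half-edge directed toward~$v$. Make the first choice all along the cycle, or the second choice all along the cycle, and complete both in the same way at the other vertices. We get two different $v$-trees of~$\m'$ with the same number of half-edges in each face, contradicting Lemma~\ref{rigid}. So~$G$ is acyclic. By Euler's formula, it has one more node than it has arcs.

\emph{The midpoints lie on a path.} Let~$f_i$ have, in~$\m$, $t_i$ half-edges directed toward~$v$ and~$s_i$ parallel to~$v$. The distance to~$v$ returns to its initial value around~$f_i$, so~$t_i$ half-edges are directed away from~$v$ and $a_i=2t_i+s_i$. In the forest formed by the arcs of~$G$ at midpoints, each midpoint has degree~$2$ and~$f_i$ has degree $s_i\equiv\varepsilon_i \pmod 2$. If $\be=\bd_k+\bd_\ell$ with $k\ne \ell$, this forest has just two nodes of odd degree, so it is a path~$S$ from~$f_k$ to~$f_\ell$. If $\be=2\bd_k$, it has no node of odd degree, hence no arc, and we let~$S$ be the single node~$f_k$. In both cases, $s_i=2-\varepsilon_i$ on~$S$ and $s_i=\varepsilon_i=0$ off~$S$. Therefore
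\[
t_i=d_i\quad\text{if }f_i\in S,\qquad\qquad t_i=d_i+1\quad\text{if }f_i\notin S.
\]

\emph{The tree~$T$.} The arcs of~$G$ outside~$S$ correspond to the half-edges of~$\m$ directed toward~$v$. Orient these arcs toward~$S$, so that each node off~$S$ has one outgoing arc and the nodes of~$S$ have none. Let~$T$ consist of the half-edges whose arc goes from the vertex to the face. No vertex of~$\m$ is on~$S$, so~$T$ is a $v$-tree with geodesic branches. Of the~$t_i$ half-edges of~$f_i$ directed toward~$v$, it contains all if $f_i\in S$, and all but one otherwise. This makes~$d_i$ in both cases. Finally, if $\varepsilon_i>0$, then $f_i\in S$ and $d_i=\lfloor a_i/2\rfloor$.
\end{proof}

\section{Cutting a map into a net}\label{secnet}

We regard~$f_i$ as a polygon~$P_i$ whose~$a_i$ sides are listed counterclockwise from the marked corner. A map is a gluing of the sides in pairs that produces a sphere, and the sides are its half-edges. With our convention, choosing a corner of~$f_i$ means choosing one of the $a_i+1$ places where a side can be inserted in the list. Choosing two corners of~$f_i$ means choosing one of the $(a_i+1)(a_i+2)$ ways to insert two named sides.

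\begin{defi}
A \emph{net} of type~$\ba$ is obtained from $P_1,\dots,P_r$ by gluing $r-1$ pairs of sides so that the result is connected, and declaring each remaining side \emph{opening} or \emph{closing}. For an admissible~$\be$, we denote by $\cN(\ba,\be)$ the set of nets in which each~$P_i$ has exactly~$d_i$ closing sides.
\end{defi}

The polygons are glued along a tree, so a net is a disk with all its corners on the boundary. (If no side remains, it is already a one-vertex map.) Reading the boundary with the disk on the left gives a cyclic word of parentheses. A corner determines a position in this word, and inserting a side at the corner inserts a letter there. To \emph{close} a net, glue an opening side to a closing side that directly follows it, erase both from the word, and repeat as long as possible. This is the usual matching of parentheses, which does not depend on the order of the steps.

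Suppose that a net has as many opening as closing sides. Some cyclic shift of its word is then a Dyck word, that is, a well-parenthesized one. Closing folds the boundary of the disk into the rooted plane tree whose contour is coded by this word. We obtain a map~$\m$ with a vertex~$v$, the root, and the closing sides form a $v$-tree~$T$. Conversely, cutting a map along a $v$-tree~$T$ leaves the polygons glued along the $r-1$ other edges, into a disk bounded by the contour of~$T$. Declaring the half-edges of~$T$ closing and their reverses opening gives back the net. \emph{Closing is thus a bijection from these nets to the triples $(\m,v,T)$.}

We will use two standard features of the contour coding. A corner is at~$v$ if and only if the word read from it is a Dyck word. In this Dyck word, the branch from any corner consists of the closing sides of the matched pairs that enclose the corner.

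A net of $\cN(\ba,\be)$ has $|\ba|-2r+2$ unglued sides, of which $(|\ba|+|\be|)/2-r$ are closing. Closing it therefore leaves $2-|\be|$ opening sides unmatched.

\begin{prop}\label{code}
Let~$\be$ be admissible for~$\ba$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{c2} If $|\be|=2$, closing is a bijection from $\cN(\ba,\be)$ to the maps of type~$\ba$ with a vertex~$v$. When $\varepsilon_i>0$, the closing sides of~$P_i$ are exactly the half-edges of~$f_i$ directed toward~$v$.
\item\label{c1} If $|\be|=1$, closing and gluing a $1$-gon to the unmatched side is a bijection from $\cN(\ba,\be)$ to the maps of type $(\ba,1)$.
\item\label{c0} If $\be=\bm 0$, closing and gluing the two unmatched sides into an edge~$e$ is a bijection from $\cN(\ba,\bm 0)$ to the maps of type~$\ba$ with an edge~$e$.
\end{enumerate}
\end{prop}

\begin{proof}
Part~\ref{c2} restates Proposition~\ref{tree}.

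For~\ref{c1}, gluing the $1$-gon identifies $\cN(\ba,\be)$ with the nets of $\cN((\ba,1),(\be,1))$ whose word, read from the corner of the $1$-gon, is a Dyck word. By~\ref{c2}, these correspond to the maps of type $(\ba,1)$, with~$v$ taken to be the vertex of~$f_{r+1}$.

For~\ref{c0}, the word has the form $o\,D\,o'D'$, where~$D$ and~$D'$ are Dyck words. The gluing is noncrossing, so it produces a plane map. Now fix $(\m,e)$ and subdivide~$e$ by a vertex~$v$. The resulting map~$\m_e$ has type $\ba+\bm\eta$, where~$\eta_i$ is the number of half-edges of~$e$ in~$f_i$. In a net, replace each of~$o$ and~$o'$ by a closing side followed by an opening side. This identifies the nets that produce $(\m,e)$ with the $v$-trees of~$\m_e$ that have $a_i/2-1+\eta_i$ half-edges in each~$f_i$ and contain both half-edges ending at~$v$. By Proposition~\ref{tree}, applied to $(\m_e,v,\bm\eta)$, exactly one $v$-tree has these numbers, and it does contain both half-edges.
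\end{proof}

By~\eqref{di}, adding~$1$ to both~$a_i$ and~$\varepsilon_i$ adds~$1$ to~$d_i$. For $|\be|\le1$, inserting a closing side is therefore a bijection
\begin{equation}\label{insert}
\left\{\begin{array}{c}\text{nets of }\cN(\ba,\be)\\ \text{with a corner of }P_i\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\text{nets of }\cN(\ba+\bd_i,\be+\bd_i)\\ \text{with a closing side of }P_i\end{array}\right\},
\end{equation}
whose inverse deletes that side.

\section{Adding two corners to a bipartite map}\label{secgrow}

\begin{proof}[Proof of Theorem~\ref{main}\ref{grow}]
By Proposition~\ref{code}\ref{c0}, an element $(\m;e,c,c')$ of the first set is a net of $\cN(\ba,\bm0)$ with two corners. Insert a closing side~$h$ at~$c$ and a closing side~$h'$ at~$c'$. By~\eqref{insert}, this is a bijection onto the nets of $\cN(\ba+\bd_i+\bd_j,\bd_i+\bd_j)$ with two different closing sides, $h$ in~$P_i$ and~$h'$ in~$P_j$. By Proposition~\ref{code}\ref{c2}, these form the second set.
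\end{proof}

For example, the map of type~$(2)$ has the word $o\,o'$. Among the twelve possible insertions, $o\,h\,o'h'$ gives a path of two edges with~$v$ in the middle, and $o\,o'h\,h'$ gives such a path with~$v$ at an end.

\section{Transfer bijections}\label{sectrans}

In the two proofs below, $\ell$ is the index of the odd coordinate of~$\ba$. It may be equal to~$i$ or~$j$.

\subsection{From a face of degree at least two}

\begin{proof}[Proof of Theorem~\ref{main}\ref{trans}]
Let $(\m;c,h')$ be in the first set. Take for~$v$ the vertex of~$c$, and consider the net of $(\m,v)$ in $\cN(\ba+\bd_j,\bd_\ell+\bd_j)$. The side~$h'$ is closing, and the word read from~$c$ is a Dyck word $X\,h'\,Y$. Delete~$h'$, which leaves a corner~$c'$, and insert a closing side~$h$ at~$c$:
\[
X\,h'\,Y\ \longmapsto\ X\,Y\,h .
\]
The new net is in $\cN(\ba+\bd_i,\bd_\ell+\bd_i)$. Let~$\tilde\m$ be the map obtained by closing it.

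The word $XYh$ is a Dyck word, so the new distinguished vertex is~$h^+$. Every prefix of~$XY$ that contains~$X$ has more opening than closing letters, so~$h$ is matched with a letter of~$X$. The branch from~$c'$ thus ends with~$h$. As this branch is a geodesic, $h$ is directed away from~$c'$, and $(\tilde\m;c',h)$ is in the second set.

The mapping is injective: we recover $(\m;c,h')$ by taking the net of $(\tilde\m,h^+)$ and moving~$h$ back to~$c'$. By Proposition~\ref{tree}, the cardinalities of the two sets are the two sides of~\eqref{id3}, so the left-hand side is at most the right-hand side. Exchanging~$i$ and~$j$ gives the opposite inequality. The mapping is therefore a bijection.
\end{proof}

\subsection{From a face of degree one}

\begin{proof}[Proof of Theorem~\ref{main}\ref{one}]
By parts~\ref{c1} and~\ref{c2} of Proposition~\ref{code}, this is~\eqref{insert} with $\be=\bd_\ell$.
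\end{proof}

\subsection{Growing as two transfers}

The decomposition of~\cite[Section~5.3]{Bet20} amounts to inserting~$h$ first and~$h'$ second. In the setting of Section~\ref{secgrow}, write the word as $o\,D\,o'D'$ with~$c$ in~$D$. Glue to~$o'$ a $2$-gon whose other side~$h''$ is closing. This gives the net, in $\cN((\ba,2),2\bd_{r+1})$, of the map obtained by doubling~$e$, with~$v$ at the end of~$h''$. The pair $(o,h'')$ encloses~$c$, so~$h''$ is directed away from~$c$. The inverse of bijection~\ref{trans} moves~$h''$ to~$c$ and leaves a $1$-gon glued to~$o'$. Once this $1$-gon is removed, $o'$ is the only unmatched side, so bijection~\ref{one} inserts~$h'$ at~$c'$ in this same net.

\section{Recovering the slit-slide-sew description}\label{secsame}

The \emph{leftmost geodesic} from a corner or a half-edge to a vertex~$x$ is built step by step. Turn clockwise around the current vertex, starting from the corner or the edge of arrival, and leave by the first half-edge directed toward~$x$. Turning counterclockwise gives the \emph{rightmost geodesic}.

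\begin{lem}\label{branch}
In Proposition~\ref{tree}, suppose that $\varepsilon_i>0$, and let~$c_0$ be a corner of~$f_i$. The branch from~$c_0$ is the leftmost geodesic from~$c_0$ to~$v$. If~$c_0$ is at~$v$, the reversed branch from any vertex~$x$ is the rightmost geodesic from~$c_0$ to~$x$.
\end{lem}

\begin{proof}
Let $q\notin T$ be directed toward~$v$, and let~$y$ be the vertex where the branches from~$q^+$ and~$q^-$ merge. Let~$Z_q$ be the simple cycle that follows~$q$, goes down the first branch to~$y$, and comes back up the second one. We claim that~$f_i$ lies on the right of~$Z_q$.

Recall the path~$S$ from the proof of Proposition~\ref{tree}. A face has exactly one half-edge directed toward~$v$ and not in~$T$ if it is off~$S$, and none otherwise. Start in the face of~$q$ and keep crossing these half-edges. The edges outside~$T$ form a tree in the dual map, and our walk in this tree never backtracks. It thus ends on~$S$ after crossing~$Z_q$ exactly once, at~$q$, from left to right. The faces of~$S$, which include~$f_i$, are linked across parallel edges, and~$Z_q$ has no such edge. This proves the claim.

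Suppose that the leftmost geodesic from~$c_0$ first leaves the branch by a half-edge~$q$. Clockwise around~$q^-$ come the direction of arrival, then~$q$, then~$T(q^-)$. So the geodesic arrives from the left of~$Z_q$. Its earlier vertices are farther from~$v$ than all those of~$Z_q$. Hence~$f_i$ is on the left of~$Z_q$, a contradiction.

Now let~$c_0$ be at~$v$, and suppose that the rightmost geodesic to~$x$ has a first step~$\bar q$ with $q\notin T$. Counterclockwise around~$y$ come the direction of arrival, then the continuation of this geodesic, then the reversed branch to~$q^-$, since the latter also extends to a geodesic to~$x$. So the geodesic arrives at~$y$ from the left of~$Z_q$. Its earlier vertices are closer to~$v$ than all those of~$Z_q$, and we get the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{same}]
In terms of polygons, to slit, slide and sew along a path~$(p_k)$ is to unglue each side~$p_k$ from~$\bar p_k$ and glue it to~$\bar p_{k+1}$. Here and below, bars refer to the gluing before the operation. In each pair of mappings of~\cite{Bet20}, one slides along rightmost geodesics and the other slides back along leftmost geodesics. We start with the former. The symbol~$*$ stands for any Dyck word.

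\smallskip
\emph{Bijection~\ref{one}.} Let~$p_0$ be the unmatched side and $(p_1,\dots,p_n)$ the reversed branch from~$c$. By Lemma~\ref{branch}, this path is the rightmost geodesic from the corner of~$f_{r+1}$ to~$c$. The word, with the position of~$c$ shown, is
\begin{equation}\label{word}
p_0*p_1*\cdots*p_n*c*\bar p_n*\cdots*\bar p_1*{}.
\end{equation}
Call~$\bar p_{n+1}$ the side inserted at~$c$. Closing now glues~$p_k$ to~$\bar p_{k+1}$ for $0\le k\le n$, and changes no other pair. This is the mapping~$\Phi^1_{\mathrm{right}}$ of~\cite{Bet20}.\footnote{We read its description in the arXiv version with the names of the left and right copies exchanged, as is needed for~$h$ to belong to the receiving face.}

\smallskip
\emph{Inverse of bijection~\ref{trans}.} The reversed branch $(p_1,\dots,p_n)$ from~$c'$ is the rightmost geodesic from the corner following~$h$ to~$c'$, and $\bar p_1=h$. Deleting~$\bar p_1$ and inserting~$\bar p_{n+1}$ at~$c'$ glues~$p_k$ to~$\bar p_{k+1}$ for $1\le k\le n$. This is~$\Phi_{\mathrm{right}}$.

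\smallskip
\emph{Bijection~\ref{grow}.} As~$\m$ is bipartite, one half-edge~$p_0$ of~$e$ is directed toward~$c$. By Lemma~\ref{branch} applied to~$\m_e$, the reversed branch from~$c$ consists of half of~$p_0$, followed by the rightmost geodesic $(p_1,\dots,p_n)$ from~$p_0$ to~$c$. Define $p'_0,\dots,p'_{n'}$ likewise for~$c'$, and set $\bar p_{n+1}=h$ and $\bar p'_{n'+1}=h'$. If $p'_0=\bar p_0$, the word is a product of two words of the form~\eqref{word}, and each slides as above. This is the ``simple'' case of~\cite{Bet20}.

Otherwise the two paths, being in a tree, share $p_0,\dots,p_m$ and are disjoint afterwards. Both constructions are symmetric in~$c$ and~$c'$, so assume that~$c$ comes first after~$p_0$. With $p_{-1}=\bar p_0$, the word is
\[
p_{-1}*p_0*\cdots*p_m*W*W'*\bar p_m*\cdots*\bar p_1*{},
\]
where $W=p_{m+1}*\cdots*p_n*c*\bar p_n*\cdots*\bar p_{m+1}$, reduced to~$c$ if $n=m$, and~$W'$ is its analogue for~$c'$. After the insertions, the new pairs are
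\[
(p_k,\bar p_{k+1})\ \ (m\le k\le n),\qquad
(p'_k,\bar p'_{k+1})\ \ (m< k\le n'),\qquad
(p_{k-1},\bar p'_{k+1})\ \ (0\le k\le m).
\]
This is the ``pinched'' case of~\cite{Bet20}. There the sliding path $(\bar p_n,\dots,\bar p_0,p'_0,\dots,p'_{n'})$ runs twice along the common part, of which a dangling copy is kept. The copy of~$p_k$ is sewn to~$p_{k-1}$ on one side and to~$\bar p'_{k+1}$ on the other, which gives the third family of pairs.

\smallskip
\emph{Sliding back.} The remaining mappings of~\cite{Bet20} undo a slide along the leftmost geodesics from the corners preceding the inserted sides to the new vertex~$v$. By Lemma~\ref{branch}, these are branches of the new tree, which we read off the new pairs. The branch is $(\bar p_{n+1},\dots,\bar p_1)$ in~\ref{one} and $(\bar p_{n+1},\dots,\bar p_2)$ in~\ref{trans}. In~\ref{grow}, the branch starting with~$h'$ is $(\bar p'_{n'+1},\dots,\bar p'_1)$. The one starting with~$h$ is $(\bar p_{n+1},\dots,\bar p_1)$ in the simple case and $(\bar p_{n+1},\dots,\bar p_{m+1},\bar p'_{m+1},\dots,\bar p'_1)$ in the pinched case. These are exactly the seams just sewn, so sliding back restores the original map and its distinguished elements. Each remaining mapping is thus a left inverse of a bijection, hence its inverse.
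\end{proof}

\section{Counting and uniform sampling}\label{seccount}

Since $\alpha(x+1)/\alpha(x)=(x+1)/\lceil x/2\rceil$, the right-hand side of~\eqref{tutte} satisfies \eqref{id1}--\eqref{id4}. A map of type $(2,\dots,2)$ is a cyclic arrangement of $2$-gons, so $M(2,\dots,2)=2^{r-1}(r-1)!$, in agreement with~\eqref{tutte}. Identity~\eqref{id1} then gives~\eqref{tutte} for all bipartite types. A quasibipartite type reduces to a bipartite one by~\eqref{id2} if both odd degrees are at least~$3$. Otherwise it does so by~\eqref{id4}, after renumbering the faces and taking for~$f_i$ the other odd face. This proves Tutte's formula.

In each set of Theorem~\ref{main}, the number of ways to choose the distinguished elements depends only on the type. As in~\cite[Section~6]{Bet20}, each bijection therefore turns a uniform map with uniformly chosen elements into a uniform map of the new type.

\section{Open questions and further discussion}\label{secopen}

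Bettinelli~\cite[Section~7]{Bet20} asks for bijective proofs of the remaining quasibipartite instances of his identities. Nets provide them at the cost of one more distinguished vertex. Let~$\ba$ have two odd coordinates and let~$\be$ be its only admissible tuple. There are $V(\ba)M(\ba)$ nets in $\cN(\ba,\be)$, and in each of them~$P_i$ has $\lfloor a_i/2\rfloor+1$ sides that are not closing.

Choose a corner~$c$ of~$P_i$, and a side~$u$ that is either opening or the side nearer to~$P_i$ in a glued pair. There are $E(\ba)$ such sides. Insert at~$c$ a side~$w$, which takes over the partner of~$u$ if there is one and is opening otherwise, and declare~$u$ opening. This is reversible. In the new net, $u$ may be any of the~$V(\ba)$ opening sides, and~$w$ any non-closing side of~$P_i$ except the one that is~$u$ or leads to~$u$. Now insert a closing side in~$P_j$. If $i=j$ or~$a_i$ is odd, we land in $\cN(\tilde{\ba},\be-\bd_i+\bd_j)$, where $\tilde{\ba}=\ba+\bd_i+\bd_j$. This proves bijectively the identity
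\[
(a_i+1)(a_j+1+\mathbf 1_{i=j})\,E(\ba)\,M(\ba)=\big(\big\lfloor \tfrac{a_i}2\big\rfloor+1\big)\big\lceil \tfrac{a_j}2\big\rceil\,V(\tilde{\ba})\,M(\tilde{\ba}),
\]
multiplied on both sides by~$V(\ba)$.

Similarly, let~$a_i$ be odd and~$a_j$ even. Take one of the $a_j/2$ non-closing sides of~$P_j$ that do not lead to~$P_i$, and move it to a corner of~$P_i$ together with whatever is glued to it. The inverse is a move of the same kind, and we obtain
\[
(a_i+1)\,\tfrac{a_j}2\,M(\ba)=\tfrac{a_i+1}2\,a_j\,M(\ba+\bd_i-\bd_j),
\]
again multiplied by~$V(\ba)$. We do not know how to remove this extra factor from the two bijections.

\end{document}
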